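# Large-$N$ solution for electrons with $1/r^2$ repulsion in a two-dimensional quantum dot at arbitrary magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of $N$ spin-polarized electrons with repulsion $\beta/r^2$ in a parabolic quantum dot and a magnetic field $B$ is governed by a $(2N-4)$-dimensional hyperangular equation. We determine its lowest eigenvalue for large $N$, through the orders $N^3\ln N$ and $N^3$, for any $\beta>0$ and *every* relative angular momentum $J$. The only input is the energy of the homogeneous gas, whose existence we prove. The ground-state energy is obtained uniformly in $B$. In the Wigner solid regime all constants are found in closed form.

---

Quantum dots range from artificial atoms with a few electrons to droplets large enough to hold quantum Hall liquids and Wigner solids. Controlled results across this range are scarce, because correlations and Landau-level mixing must be treated together. The $\beta/r^2$ interaction is a favorable case. Johnson and Quiroga [1] separated its center-of-mass and hyperradial motions exactly, leaving a hyperangular equation that contains neither the field nor the confinement. The resulting breathing modes are now understood through an SO(2,1) symmetry [2]. The hyperangular equation itself was analyzed for $N=3$ in Ref. [1], and for large $N$ through a series of approximations in Ref. [3].

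Rigorous large-$N$ results for this interaction stop at leading order. Hardin, Saff and Vlasiuk [4] found the leading classical energy in an external potential. For attractive coupling, Schulz [5] and Visconti [6] recently proved the conjectured [7] leading asymptotics of the collapse threshold. The theory of large dots by Lieb, Solovej and Yngvason [8] concerns the Coulomb interaction, and the classical next-order results of Ref. [9] require a locally integrable potential, which excludes $1/r^2$. Here we obtain the next order for the repulsive quantum problem. This is the order at which kinetic energy, exchange, correlations and Landau levels all enter. No expansion in $\beta$ or projection onto a Landau level is made.

The orbital Hamiltonian is

$$H_{\rm space}=\sum_{i=1}^N\Big(\frac{{\bf p}_i^2}{2m^*}+\frac12m^*\omega_0^2(B)|{\bf r}_i|^2+\frac{\omega_c}{2}l_i\Big)+\sum_{i<j}\frac{\beta}{|{\bf r}_i-{\bf r}_j|^2},\tag{1}$$

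with $\omega_0^2(B)=\omega_0^2+\omega_c^2/4$. It is defined by its quadratic form on antisymmetric functions, and the constant Zeeman energy is omitted. With the center of mass in its ground state, the exact levels are [1]

$$E=\hbar\omega_0(B)(2n+\gamma+N)+\tfrac12J\hbar\omega_c,\qquad n=0,1,\dots\tag{2}$$

The unknown $\gamma$ is related to the hyperangular eigenvalue $\epsilon$ by

$$8\epsilon/\hbar^2=\gamma(\gamma+2N-4)-J^2-[V_{\rm class}/\hbar\omega_0(B)]^2,\tag{3}$$

where $V_{\rm class}$ is the minimum of the potential energy in Eq. (1). We write $\gamma_J=\gamma_{-J}$ and $\epsilon_J$ for the lowest values at given $J$.

Subtracting $N\hbar\omega_c/2$ from Eq. (1) and multiplying by $2m^*/\hbar^2$ gives

$$H=\sum_i(h_i+\omega^2|x_i|^2)+g\sum_{i<j}|x_i-x_j|^{-2},\qquad h=\Pi^2-b\ge0.\tag{4}$$

Here $g=2m^*\beta/\hbar^2$, $\omega=m^*\omega_0/\hbar$, $b=m^*\omega_c/\hbar$, and $\Pi=-i\nabla+A$ in the symmetric gauge with ${\rm curl}\,A=b$. Let $\mathcal E$ be the ground-state energy of $H$. Fix any $g_0>0$. Constants $C$ depend only on $g_0$, and remainders are uniform in $g\ge g_0$ and $b\ge0$ unless $g$ is said to be fixed.

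For a density profile $\tau$ with Fourier transform $\hat\tau$, define

$$\kappa(\tau)=\int|\hat\tau(q)|^2\Big(\ln\frac2{|q|}-\frac{\gamma_E}2\Big)\frac{d^2q}{(2\pi)^2},$$

where $\gamma_E$ is Euler's constant. Let $\kappa_\square$ be its value for the indicator function of the unit square. We prove four statements as $N\to\infty$.

**(A)** For $\omega=0$ and hard walls on a square of area $N$,

$$\mathcal E/N=\pi g(\tfrac12\ln N+\kappa_\square)+\phi(g,b)+o(g).\tag{5}$$

The homogeneous energy $\phi$ defined by this limit obeys $|\phi|\le Cg$ and is continuous in $b\in[0,\infty]$.

**(B)** Define

$$\mathcal U(b)=\frac{2N^3}{9}\Big[g\Big(\ln\frac{2N}\pi+\gamma_E-\frac76\Big)+\frac2\pi\bar\phi(g,b)\Big],\qquad \bar\phi(g,b)=3\int_0^1\rho^2\phi(g,b/\rho)\,d\rho.\tag{6}$$

The ground-state energy of the dot is

$$E_0=\tfrac12N\hbar\omega_c+\hbar\omega_0\big[\mathcal U(b_N)+o(gN^3)\big]^{1/2},\qquad b_N=\pi\frac{\omega_c}{\omega_0}\Big[\frac{g\ln(2N/\pi)}{2N}\Big]^{1/2}.\tag{7}$$

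**(C)** For fixed $g$, uniformly over all integers $J$,

$$(\gamma_J+N)^2=(|J|+N)^2+\mathcal U\big(3\pi|J|/N^2\big)+o(N^3).\tag{8}$$

**(D)** The homogeneous energy satisfies

$$0\le\phi(g,b)-g\phi_\triangle\le\frac{Cg}{b+\sqrt g},\qquad \phi_\triangle=\frac\pi2\Big[\gamma_E+\ln\frac{8\pi^4}{3\Gamma(1/3)^6}\Big].\tag{9}$$

Equation (8) supplies the missing $\gamma$ in Eq. (2), and hence a whole tower of levels for each $J$. The lower bound in (D) uses the recent theorem on universal optimality of the triangular lattice [10]. Statements (A)–(C) do not depend on it.

We begin the proof by resolving the interaction into length scales, as in the methods of Ewald and of Fefferman and de la Llave [11]. Let $G_s(x)=2(\pi s^2)^{-1}e^{-2|x|^2/s^2}$. For a measure $\mu$ put $D_s(\mu)=\|\mu*G_s\|^2$, where $\|\cdot\|$ is the $L^2$ norm. This quantity is convex in $\mu$ and decreasing in $s$. With $\mu_X=\sum_i\delta_{x_i}$, the identity $r^{-2}=2\int_0^\infty e^{-r^2/s^2}s^{-3}ds$ gives

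$$\sum_{i<j}|x_i-x_j|^{-2}=\int_0^\infty\Big[\pi D_s(\mu_X)-\frac N{s^2}\Big]\frac{ds}s,$$

and the integrand is nonnegative. Split the integral at a large length $\ell$, and set $\lambda=\ln\ell$. The part $s<\ell$ is the pair energy $V_\ell$ of the potential $v_\ell=e^{-r^2/\ell^2}/r^2$. Calling the rest $W_\ell$, we have

$$V_\ell\ge\pi\lambda D_\ell(\mu_X)-\frac N2,\qquad W_\ell=\pi\int_\ell^\infty D_s(\mu_X)\frac{ds}s-\frac N{2\ell^2}.\tag{10}$$

The inequality keeps only $1<s<\ell$. We always send $N\to\infty$ before $\ell\to\infty$.

Let $\sigma_\ell(\rho)$ be the $v_\ell$-energy per site of the triangular lattice of density $\rho$. Scaling gives $\sigma_\ell(\rho)=\rho\,\sigma_{\ell\sqrt\rho}(1)$. At unit density, $2\sigma_\ell(1)=(2\pi i)^{-1}\int_{{\rm Re}\,z=1}\Gamma(z)\ell^{2z}Z(1+z)\,dz$, where $Z(z)=\sum_{x\ne0}|x|^{-2z}$ is summed over the lattice. Kronecker's limit formula reads

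$$Z(1+z)=\pi/z+2\pi\big[\gamma_E-\ln(2\sqrt y\,|\eta|^2)\big]+O(z),$$

with $y=\sqrt3/2$ and the Dedekind value $|\eta|=3^{1/8}\Gamma(1/3)^{3/2}/(2\pi)$. The double pole at $z=0$ then yields

$$\sigma_\ell(1)-\pi\lambda\to\phi_\triangle\qquad(\ell\to\infty).\tag{11}$$

Next consider a *cell*, meaning a square of side $L+\ell$ with $L=\ell\lambda^4$. Let $F(n)$ be the Dirichlet ground-state energy of $\sum h_i+gV_\ell$ for $n$ fermions in a cell. By magnetic translations it does not depend on the position of the cell. It is nondecreasing in $n$, since tracing out a particle discards only nonnegative terms. Let $f$ be the largest convex function on $[0,\infty)$ with $L^2f(n/L^2)\le F(n)$ for all $n\ge0$. Then $f\ge0$ and $f(0)=0$, so $f$ is nondecreasing.

To bound $f$ from above we use wave packets. For a normalized orbital $u(r)e^{-ik\theta}$ with $u$ real, integration by parts gives

$$\langle h\rangle=\int\Big(u'+\frac{br}2u-\frac kru\Big)^2d^2x.\tag{12}$$

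Take $k=0$ and $u\propto\zeta(r)e^{-\alpha r^2/2}$ with $\alpha=b/2+\sqrt g$. Here $\zeta$ decreases smoothly from 1 at $r\le1/20$ to 0 at $r=1/10$. Then $\langle r^2\rangle\le1/\alpha$, and the bracket in Eq. (12) is proportional to $(\zeta'-\sqrt g\,r\zeta)e^{-\alpha r^2/2}$. Hence $\langle h\rangle\le C(1+\alpha)e^{-\alpha/400}+2g/\alpha\le Cg/\alpha$.

For $\rho\le3$ and large $\ell$, a cell accommodates $\lceil\rho L^2\rceil$ such packets, with disjoint supports, on a triangular lattice of density $\rho'=\rho+\lambda^{-2}$. The packets are radial and the second derivatives of $v_\ell$ are $O(r^{-4})$, so their width costs at most $Cg/\alpha$ per particle. Therefore

$$f(\rho)\le g\rho'\sigma_\ell(\rho')+Cg/\alpha\le g(\pi\lambda\rho^2+C)\qquad(\rho\le3).\tag{13}$$

By convexity, the slope of $f$ on $[0,2]$ is at most $Cg\lambda$.

In the other direction, all but a fraction $e^{-2\lambda^2}$ of $\mu_X*G_\ell$ lies within $\ell\lambda$ of the cell. The Schwarz inequality gives $D_\ell(\mu_X)\ge(1-C\lambda^{-3})n^2/L^2$, and Eq. (10) implies

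$$f(\rho)\ge g\big[(\pi\lambda-1)\rho^2-\rho/2\big]\qquad(\rho\ge0).\tag{14}$$

We treat the dot and the hard-wall box together. In both cases $\rho_0(x)=\tau(x/R)$ has integral $N$, and $\Lambda=\ln R$.

- For the dot, $\tau(y)=(1-|y|^2)_+$ and $N=\pi R^2/2$. We choose the unit of length so that $\omega^2=2\pi g\Lambda/R^2$, which makes $b=b_N$.
- For the box, $\omega=0$ and the side is $R$. The profile $\tau$ equals a fixed $\rho\in(0,1]$ on the unit square, and $N=\rho R^2$.

The central estimate is

$$|\mathcal E-\mathcal M|\le gR^2\Big[C\frac{\ln\lambda}\lambda+o(1)\Big],\qquad \mathcal M=\int f(\rho_0)+\pi g\int_\ell^\infty D_s(\rho_0)\frac{ds}s+\omega^2\int|x|^2\rho_0.\tag{15}$$

To prove the lower bound in Eq. (15), let $\Psi$ be the ground state and $\rho_\Psi$ its density. Put $s_1=R/\Lambda^3$, $\tilde\rho=\rho_\Psi*G_{s_1}$ and $\delta=\tilde\rho-\rho_0$, so that $\int\delta=0$. Take $R$ large enough that $\lambda\le\ln\Lambda$. Convexity gives $\langle D_s(\mu_X)\rangle\ge D_s(\rho_\Psi)$, and

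$$D_s(\rho_\Psi)\ge\begin{cases}\|\tilde\rho\|^2\ge D_s(\rho_0)+2\int\rho_0\delta+\|\delta\|^2,&s\le s_1,\\[2pt] D_s(\tilde\rho)\ge D_s(\rho_0)-2D_s(\rho_0)^{1/2}\|\delta\|,&s>s_1.\end{cases}$$

Now $D_s(\rho_0)\le CR^2\min(1,R^2/s^2)$ and $\ln(s_1/\ell)=\Lambda-O(\ln\Lambda)$. Integrating over $s$,

$$\int_\ell^\infty\big[\langle D_s(\mu_X)\rangle-D_s(\rho_0)\big]\frac{ds}s\ge2\Lambda\int\rho_0\delta+\frac\Lambda2\|\delta\|^2-CR\ln\Lambda\,\|\delta\|.$$

The confinement controls the first term on the right. In the dot, replacing $\rho_\Psi$ by $\tilde\rho$ changes the trap energy by $\omega^2Ns_1^2/2=o(gR^2)$, and

$$2\pi g\Lambda\int\rho_0\delta+\omega^2\int|x|^2\delta=2\pi g\Lambda\int(|x|^2/R^2-1)_+\,\tilde\rho\ge0.$$

In the box, $-\int\rho_0\delta$ is $\rho$ times the mass of $\tilde\rho$ outside the walls. The outer layer of width $\Lambda s_1$ has area at most $CR^2/\Lambda^2$, so it holds at most $CR\|\delta\|/\Lambda$. The mass beyond it is at most $Ne^{-2\Lambda^2}$. In both cases,

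$$\Big\langle gW_\ell+\omega^2\sum|x_i|^2\Big\rangle\ge\mathcal M-\int f(\rho_0)+\frac{\pi g\Lambda}2\|\delta\|^2-CgR\ln\Lambda\,\|\delta\|-\frac{gN}{2\ell^2}-o(gR^2).\tag{16}$$

For the remaining terms we use a sliding localization, a device familiar from Coulomb systems [12]. Choose a smooth even $\chi$, supported in the cell centered at the origin, whose translates $\chi_k=\chi(\cdot-y-Lk)$, $k\in\mathbb Z^2$, satisfy $\sum\chi_k^2=1$ and $\sum|\nabla\chi_k|^2\le C/\ell^2$. By the IMS localization formula, splitting $\Psi$ into the pieces $\prod_i\chi_{k_i}(x_i)\Psi$ costs at most $CN/\ell^2$.

Each piece is antisymmetric among the $n_k$ particles with label $k$. After the repulsion between different labels is dropped, its energy is at least $\sum_kL^2f(n_k/L^2)$ times its squared norm. The mean of $n_k$ is $\int\chi_k^2\rho_\Psi$. Set $\vartheta=\chi^2/L^2$. Jensen's inequality and an average over the offset $y$ give

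$$\Big\langle\sum h_i+gV_\ell\Big\rangle+\frac{CN}{\ell^2}\ge\int f(\rho_\Psi*\vartheta)\ge\int f(\tilde\rho*\vartheta)\ge\int f(\rho_0)-Cg\lambda R\|\delta\|-o(gR^2).\tag{17}$$

The last step uses monotonicity of $f$, its slope bound, and $\|\rho_0*\vartheta-\rho_0\|^2\le CRL$. We add Eqs. (16) and (17) and minimize over $\|\delta\|$. The terms containing $\delta$ are at least $-CgR^2(\ln\Lambda)^2/\Lambda=o(gR^2)$, which proves the lower bound.

For the upper bound we build a trial state from cell ground states. Divide the box, or the square $[-R,R]^2$ for the dot, into equal square *blocks* $S$ of side $L_2$. With $K=\lceil\lambda\rceil$, we may take $0\le L_2-K(L+\ell+\ell\lambda)\le1$ once $R$ is large. Each block holds a regular array of $K^2$ cells. All cells are at least $\ell\lambda$ apart, and $K^2L^2/|S|=1-O(\lambda^{-3})$.

Number the blocks so that consecutive ones are adjacent. Let $m_k$ be the mass of $\rho_0$ in the first $k$ blocks, and put $N_k=\lfloor m_k\rfloor-\lfloor m_{k-1}\rfloor$ particles in block $k$. These numbers sum to $N$, and each differs by less than one from the mass of $\rho_0$ in its block.

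By Eq. (14), $f$ is piecewise linear with bounded segments, whose endpoints satisfy $L^2f(n/L^2)=F(n)$. Write $N_k/K^2=(1-p)n_-+pn_+$, where $0\le p\le1$ and $n_\pm$ are consecutive endpoints. The slope on this segment is at most $Cg\lambda$, so Eqs. (13) and (14) force $n_+\le CL^2$ and $F(n_+)\le Cg\lambda L^2$.

Give $n_+$ particles to $\lceil pK^2\rceil$ cells and $n_-$ to the others, and then remove the surplus. The cell ground-state energies in the block total at most

$$K^2L^2f\big(N_k/K^2L^2\big)+F(n_+)\le|S|\big[f(N_k/|S|)+Cg/\lambda\big].$$

Let $\Phi$ be the antisymmetrized product of all these cell ground states. The $v_\ell$-interaction between different cells is at most $CgL^4e^{-\lambda^2}$ per cell. The slope bound on $f$ now gives

$$\Big\langle\sum h_i+gV_\ell\Big\rangle_\Phi\le\int f(\rho_0)+gR^2\big[C/\lambda+o(1)\big].\tag{18}$$

The long-range energy of $\Phi$ depends on density fluctuations in the unknown cell ground states. The logarithm in Eq. (10) makes these small. Combining Eqs. (10), (13) and (18), we find for all $s\ge\ell$ that

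$$\langle D_s(\mu_X)\rangle_\Phi\le\langle D_\ell(\mu_X)\rangle_\Phi\le\|\rho_0\|^2+CR^2/\lambda.\tag{19}$$

We use this up to $s_2=\lambda L_2$, a range in which $D_s(\rho_0)=\|\rho_0\|^2-o(R^2)$. Since $\ln(s_2/\ell)\le C\ln\lambda$, these scales contribute no more than the error allowed in Eq. (15).

For $s>s_2$, consider $\nu=\mu_X-\rho_0$ for any configuration in the support of $\Phi$. It can be cancelled by moving all mass in each block to the center, and then moving a mass less than one between consecutive centers. Thus $\nu={\rm div}\,j$, where the vector measure $j$ has total variation at most $CL_2|S|$ in each block. Consequently

$$\|j*G_s\|_\infty\le CL_2\min(1,R^2/s^2),\qquad\|\nu*G_s\|_\infty\le CL_2/s,\qquad\|\nu*G_s\|_1\le CL_2R^2/s.$$

Also $\|\nabla(\rho_0*G_s)\|_1\le CR$. Integrating the cross term by parts gives

$$D_s(\mu_X)-D_s(\rho_0)\le CL_2R\min(1,R^2/s^2)+CR^2L_2^2/s^2.$$

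The integral of the right side against $ds/s$ over $s>s_2$ is at most $CL_2R\Lambda+CR^2/\lambda^2$. Finally,

$$\Big|\int x\,d\nu\Big|\le CL_2R^2,\qquad\Big|\int|x|^2d\nu\Big|\le CL_2R^3,\tag{20}$$

so the trap energy is correct to $o(gR^2)$. This completes the proof of Eq. (15).

Statements (A) and (B) follow on removing the cutoff. By Plancherel's theorem and the small-argument expansion of the exponential integral,

$$\int_\ell^\infty D_s(\rho_0)\frac{ds}s=R^2\big[(\Lambda-\lambda)\|\tau\|^2+\kappa(\tau)+o(1)\big].\tag{21}$$

Put $\tilde f_\ell(\rho)=f(\rho)-\pi g\lambda\rho^2$. In the box, Eq. (15) places $\mathcal E/R^2-\pi g\rho^2(\Lambda+\kappa_\square)$ within $g[C\ln\lambda/\lambda+o(1)]$ of $\tilde f_\ell(\rho)$. The first quantity does not depend on $\ell$, and the second does not depend on $N$. Both therefore converge to one limit $\tilde f(\rho)$, and $|\tilde f_\ell-\tilde f|\le Cg\ln\lambda/\lambda$ on $[0,1]$.

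This proves Eq. (5) with $\phi=\tilde f(1)$. Equations (13) and (14) give $|\phi|\le Cg$. Rescaling the box to unit density gives

$$\tilde f(\rho)=\rho^2\big[\phi(g,b/\rho)+\tfrac12\pi g\ln\rho\big].\tag{22}$$

At fixed $N$ the box energy is continuous in $b$. In both the box and the dot, $\mathcal E$ tends to the classical minimum as $b\to\infty$: the lower bound is $h\ge0$, and the packets above, with an arbitrarily small cutoff radius, give the upper bound. Since Eq. (5) is uniform in $b$, $\phi$ is continuous on $[0,\infty]$. This proves (A).

For the dot, $\hat\tau=4\pi J_2(q)/q^2$, where $J_2$ is a Bessel function. The Weber–Schafheitlin integral is

$$\int_0^\infty J_2(q)^2q^{-z}dq=\frac{\Gamma(z)\,\Gamma(\frac{5-z}2)}{2^z\,\Gamma(\frac{1+z}2)^2\,\Gamma(\frac{5+z}2)}.$$

Its value and derivative at $z=3$ give $\|\tau\|^2=\pi/3$ and $\kappa(\tau)=\frac\pi3(\frac12\gamma_E-\frac5{12})$. We also have $\int\tau^2\ln\tau=-\pi/9$ and $\int|x|^2\rho_0=NR^2/3$. Equations (15), (21) and (22) then yield

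$$\mathcal E=\frac{2N}3\Big[\pi g\Big(2\Lambda+\frac{\gamma_E}2-\frac7{12}\Big)+\bar\phi(g,b_N)\Big]+o(gN).$$

Define $U=(\mathcal E/2\omega)^2$, so that $E_0=N\hbar\omega_c/2+\hbar\omega_0\sqrt U$. Squaring and using $2\Lambda=\ln(2N/\pi)$ gives $U=\mathcal U(b_N)+o(gN^3)$, which is (B).

We turn to (C), taking $J\le0$ and allowing constants to depend on the fixed $g$. Put $P=|J|+N$, $U_J=(\gamma_J+N)^2-P^2$ and $t=\omega_c/2\omega_0$. By Eq. (2), the lowest energy $\mathcal E_J$ of $H$ at relative angular momentum $J$ satisfies

$$\mathcal E_J/2\omega=\sqrt{1+t^2}\sqrt{P^2+U_J}-tP.\tag{23}$$

This is at least $\sqrt U$. Rearranging,

$$U_J\ge U-\frac{(t\sqrt U-P)^2}{1+t^2},\tag{24}$$

with equality when $J$ belongs to the ground state.

Since $U_J$ does not depend on the field, we may choose $t=P/\sqrt{U_0}$ with $U_0=\frac29gN^3\ln(2N/\pi)$. Then $b_N=3\pi P/N^2$, and the last term of Eq. (24) is at most $(\sqrt U-\sqrt{U_0})^2=O(N^3/\ln N)$. The function $\bar\phi$ is continuous on $[0,\infty]$, so replacing $b$ by $b(1+o(1))+o(1)$ changes $\mathcal U$ by $o(N^3)$ uniformly. This proves the lower bound in Eq. (8).

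The upper bound requires a trial state with exactly the prescribed $J$. We put $N-1$ particles in the state $\Phi$, with $R$ and $\omega$ chosen for $N-1$, and let one distant particle carry the balance of angular momentum. Put $I_0=\int|x|^2\rho_0=2(N-1)^2/(3\pi)$ and $a=N^{7/8}$. Choose the field so that $|J|=b(I_0+a^2)/2$, which gives $b=3\pi|J|N^{-2}(1+o(1))$. Constants $C_\ell$ may now depend on $\ell$.

The total angular momentum is $\sum x_i\wedge\Pi_i-\frac b2\sum|x_i|^2$. In each cell ground state $\langle\sum\Pi_i\rangle=0$, since otherwise a small boost would lower the energy. Write each $x_i$ as its cell center plus a displacement of order $L$. The contributions of the centers to $\sum x_i\wedge\Pi_i$ have zero mean and are independent between cells, so they add in quadrature. The Schwarz inequality bounds the displacement terms. As $\langle\sum\Pi_i^2\rangle\le C_\ell N(1+b)$, we obtain $\|\sum x_i\wedge\Pi_i\,\Phi\|\le C_\ell N(1+b)$.

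By Eq. (20) the center of mass $X$ lies within $C_\ell$ of the origin. Its angular momentum $X\wedge\sum\Pi_i-\frac b2(N-1)|X|^2$ therefore obeys the same bound. Using Eq. (20) for $\sum|x_i|^2$ as well, we find that the relative angular momentum $\hat J$ satisfies

$$\|(\hat J+bI_0/2)\Phi\|\le C_\ell(N+bN^{3/2}).\tag{25}$$

Expand $\Phi$ in center-of-mass eigenstates and in eigenspaces of $\hat J$. By Chebyshev's inequality, at least half the weight lies at eigenvalues $J'$ for which $|J'+bI_0/2|$ is at most twice the right side of Eq. (25). Since $H-\mathcal E\ge0$ is diagonal in this decomposition, one such component has at most twice the excess energy of $\Phi$. Call its relative wavefunction $\psi$. Translations and rotations preserve distances, so $\psi$ is supported on configurations of diameter at most $3R$.

The Jacobi coordinate of the last particle must carry angular momentum $-k$, with $k=J'-J$. By the choice of $b$ and $J'$, we can write $k=ba_1^2/2+k'$ with $|a_1^2-a^2|\le C_\ell N^{3/2}$ and $|k'|\le C_\ell N$. We give this coordinate the orbital $u(r)e^{-ik\theta}$ with

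$$u\propto\zeta_1(r/a_1)\,r^{ba_1^2/2}e^{-br^2/4},$$

where the smooth function $\zeta_1$ equals 1 on $[\frac34,\frac54]$ and vanishes outside $[\frac12,\frac32]$. The factor multiplying $\zeta_1$ is nondecreasing up to $a_1$ and nonincreasing beyond it. Equation (12) therefore gives $\langle h\rangle\le C(1+k'^2)/a^2=o(N)$. The trap energy is $O(\omega^2a^2)=o(N)$, and the repulsion from the other particles is $O(N/a^2)$.

Multiply $\psi$ by this orbital and by the $N$-particle center-of-mass ground state, whose energy is at most $2\omega$. The one-body part of $H$ separates in Jacobi coordinates. Antisymmetrizing does not change the energy, because the $N$ terms have disjoint supports. With $\mathcal E$ and $U$ referring to $N-1$ particles, Eq. (23) and the bounds leading to Eq. (15) give

$$2\omega\sqrt{U_J}\le\mathcal E_J\le\mathcal E+N\big[C\ln\lambda/\lambda+o(1)\big].$$

Since $N\sqrt U/\omega\le CN^3$, squaring gives $U_J\le U+N^3[C\ln\lambda/\lambda+o(1)]$. Applying (B) and letting $\ell\to\infty$ completes the proof of (C).

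Consider now the Wigner solid regime. Equations (11) and (13) at $\rho=1$ give the upper bound in (D). For the lower bound we use the following theorem [10]. Let a locally finite planar configuration have unit density in large centered disks, and let the pair potential be a nonnegative, completely monotone function of $r^2$. Then the lower limit of the energy per particle in these disks is at least that of the unit-density triangular lattice.

The potential $v_\ell$ and its rescalings qualify. Take any configuration in the box with $\rho=1$ and repeat it with period $R+\ell\Lambda$. The density tends to one, and the interaction of one copy with all the others is $O(N^2e^{-\Lambda^2})$. Hence $V_\ell\ge N[\sigma_\ell(1)-o(1)]$. Combining this with $h\ge0$ and Eqs. (16) and (21) gives $\phi\ge g[\sigma_\ell(1)-\pi\lambda-1/(2\ell^2)]$. Equation (11) now completes the proof of (D).

Both quantities left undetermined in Eq. (3) can now be evaluated at fixed $g$. Sending $B\to\infty$ in (B), which its uniformity permits, gives

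$$\Big[\frac{V_{\rm class}}{\hbar\omega_0(B)}\Big]^2=\frac29gN^3\Big[\ln N+2\gamma_E-\frac76+\ln\frac{16\pi^3}{3\Gamma(1/3)^6}+o(1)\Big].\tag{26}$$

The constant following $\ln N$ is about $-0.817$. Next, $\gamma_J(\gamma_J+2N-4)-J^2=U_J+2(N-2)|J|-4(\gamma_J-|J|)$, and $0\le\gamma_J-|J|\le\sqrt{U_J}$. The hyperangular eigenvalue is therefore

$$\frac{\epsilon_J}{\hbar^2}=\frac{(N-2)|J|}4+\frac{N^3}{18\pi}\Big[\bar\phi\Big(g,\frac{3\pi|J|}{N^2}\Big)-g\phi_\triangle\Big]+o(N^3)\tag{27}$$

for every $J$. Reference [1] anticipated for general $N$ that $\epsilon$ grows more slowly than $\beta$ and than $J^2$. Equation (27) makes this quantitative at large $N$. By (D), the bracket lies between $0$ and $C\sqrt g$, and it tends to zero for $|J|\gg N^2$, where the growth in $|J|$ is linear.

The equality case of Eq. (24), together with (B) and (C), also locates the ground state. Its angular momentum is

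$$J=-\frac{\omega_c}{6\omega_0}\big(2gN^3\ln N\big)^{1/2}+O\big((1+\omega_c/\omega_0)N^{3/2}\big).$$

We close with the limits of these results. They are asymptotic, with logarithmically slow error bounds, and they do not resolve the individual magic-number cusps of small dots. Outside the Wigner solid regime we have shown that $\phi$ exists and have bounded it, but have not evaluated it. It is the bulk energy of the $1/r^2$ electron gas at filling factor $2\pi/b$, with Landau-level mixing included. Any determination of that bulk energy passes directly to the dot through Eqs. (7) and (8).
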